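\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\Mach}{\mathbf{Mach}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Simp}{\mathbf{\Delta}}
\newcommand{\Rig}{\mathfrak{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
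\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator*{\colim}{colim}

\title[Embeddings into localizations of finite direct categories]
{Embedding recursively presented $\infty$-categories into localizations of
finite direct categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Higman's embedding theorem for
$(\infty,1)$-categories, in which the embedding is fully faithful. An
$\infty$-category that has finitely many objects, is recursively presented and
has finite dimension is a full subcategory of a localization of a finite poset.
For every finite $n$, it follows that the full subcategories of finitely
presented $(n,1)$-categories are exactly the recursively presented ones with
finitely many objects. We also determine which groups and which finite
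categories are full subcategories of localizations of finite direct categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to establish the following embedding theorem.

\begin{theorem}\label{thm:main}
Let $A$ be an $\infty$-category with finitely many objects up to equivalence.
Suppose that $A$ is recursively presented and finite-dimensional. Then there
are a finite poset $D$, a set $W$ of morphisms of $D$, and a fully faithful
functor from $A$ to the $(\infty,1)$-categorical localization $D[W^{-1}]$.
\end{theorem}

The two hypotheses say that $A$ is presented by some computable simplicial set,
and by some simplicial set of finite dimension. The two simplicial sets may be
different, and both may be infinite. Our starting point is the following pair
of results, the first due to Sato and the second to Lurie.

\begin{theorem}[Preceding results]\label{thm:preceding}
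\leavevmode
\begin{enumerate}
\item Every finite Reedy category is an $(\infty,1)$-localization of a finite
direct category \cite[Theorem~1.1]{Sato}.
\item Every finite simplicial set is an $(\infty,1)$-localization of a finite
poset \textup{(}\cite[Tag~02MD]{Kerodon}; for the finiteness see also
\cite[Section~1]{Sato}\textup{)}.
\end{enumerate}
\end{theorem}

By (2), the localizations of finite direct categories are precisely the
\emph{finite} $\infty$-categories, those presented by finitely many cells. This
is a narrow class. For example, its members have finitely presented homotopy
categories. Theorem~\ref{thm:main} shows that the situation changes completely
once finitely many auxiliary objects are allowed. Any computable list of
generators, relations and higher relations of bounded dimension can then be
replaced by a finite list, and the mapping spaces between the original objects
do not change. In three cases we obtain necessary and sufficient conditions.

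\begin{theorem}\label{thm:exact}
\leavevmode
\begin{enumerate}
\item Let $1\le n<\infty$. An $(n,1)$-category embeds fully faithfully into a
finitely presented $(n,1)$-category if and only if it is recursively presented
and has finitely many objects up to equivalence.
\item A group, viewed as a category with one object, embeds fully faithfully
into a finite $\infty$-category if and only if it is recursively presented and
has finite cohomological dimension.
\item A category with finitely many morphisms embeds fully faithfully into a
finite $\infty$-category if and only if it is \emph{aperiodic}, that is, each of
its endomorphisms $f$ satisfies $f^k=f^{k+1}$ for some $k$.
\end{enumerate}
\end{theorem}

Thus the additive group $\mathbb{Q}$ is the whole endomorphism space of an
object of some finite $\infty$-category, while $\mathbb{Z}/2$ is not. Also,
every computable simplicial set of finite dimension is weakly equivalent to a
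mapping space in a finite $\infty$-category.

Sato's interest in finiteness comes from homotopy type theory. Diagrams of types
over a finite direct category, and the maps between them, can be specified by
finitely many judgements \cite{Shulman,KrausSattler}. One then hopes to describe
diagrams of another shape as those finite diagrams which satisfy a proposition.
Theorem~\ref{thm:main} gives such a description for a large class of infinite
shapes.

\begin{corollary}\label{cor:diagrams}
Let $A$ be as in Theorem~\ref{thm:main}, or an aperiodic category with finitely
many morphisms. There are a finite poset $D$, a set $W$ of its morphisms and a
set $D_0$ of its objects with the following property. For every complete
$\infty$-category $E$, the $\infty$-category $\Fun(A,E)$ is equivalent to the
full subcategory of those $X\colon D\to E$ such that
\begin{enumerate}
\item $X$ inverts $W$, and
\item $\Map(Y',X)\to\Map(Y,X)$ is an equivalence whenever $Y\to Y'$ is a map of
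$W$-inverting diagrams that is an equivalence on $D_0$.
\end{enumerate}
\end{corollary}

Neither condition mentions natural numbers or recursion.

Let us compare our theorems with earlier embedding results. Higman
\cite{Higman} proved that a finitely generated group is a subgroup of a finitely
presented one exactly when it is recursively presented, and Murski\u{\i}
\cite{Murskii} proved the analogue for semigroups. Gray and Kambites
\cite{GrayKambites} realize all recursively presented groups as maximal
subgroups of finitely presented special inverse monoids. Bergstra and Tucker
\cite{BergstraTucker} specify every computable algebra by finitely many
equations with auxiliary operations. These results concern generators and
relations only, like the case $n=1$ of Theorem~\ref{thm:exact}(1). Sapir
\cite{Sapir} proved a version of Higman's theorem that preserves the asphericity
of two-dimensional presentations. Theorem~\ref{thm:main} controls the whole
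homotopy type of every mapping space, for presentations of any finite
dimension. Its target is a category rather than a group, so it does not imply
the theorems on groups.

There are two things that we do not achieve. First, we have no intrinsic
criterion for a general $\infty$-category to embed into a finite one: the
dimension hypothesis cannot be dropped, by Theorem~\ref{thm:exact}(2), but we do
not claim that it is always necessary. Second, the poset $D$ depends on $A$.
Our results therefore say nothing about defining semisimplicial types uniformly
in the dimension; see \cite{Aberle} for a recent solution of that problem with
an additional axiom.

Here is the idea of the proof. Finitely many cells can simulate a program, and
so they can generate any one computable function. The difficulty is that a
presentation involves equations between computable functions. Suppose that two
programs give the same output on every input. If we attach a cell identifying
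the programs, then each input receives a second reason for the equality, and
infinitely many unwanted loops appear. To overcome this we consider all finite
simulations together, which we call \emph{machines}, and form their colimit
$\G$. We show that $\G$ has products, coproducts and terminating loops, and that
it admits a conservative functor to the category of computable sets. These
formal properties force two programs with the same outputs to be homotopic in
$\G$, in an essentially unique way. By compactness, any finite system of
equations and coherences is then realized within a single machine. This proves
the theorem for direct categories, and the general case is reduced to that one
with the help of Sato's theorem.

The paper is organized as follows. Section~\ref{sec:prelim} fixes terminology.
In Section~\ref{sec:machines} we construct $\G$, and in
Section~\ref{sec:mapping} we compute the mapping spaces of $\G$ that we need.
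Section~\ref{sec:direct} proves the embedding theorem for computable direct
categories, and Section~\ref{sec:reduction} contains the reduction to that case.
Section~\ref{sec:groups} treats groups and finite categories. The results stated
above are assembled in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

This section collects notation and some elementary facts on finiteness and
computability. We work in ZFC, and we use \cite{HTT,Kerodon} as references for
$\infty$-categories.

\subsection{Glossary}

\begin{notation}
\leavevmode
\begin{itemize}
\item We write $\Cat$ and $\Spc$ for the $\infty$-categories of small
$\infty$-categories and of spaces. Colimits of categories are taken in $\Cat$.
The mapping spaces of $T$ are denoted by $T(x,y)$ or $\Map(x,y)$.
\item A simplicial set \emph{presents} the $\infty$-category given by its
fibrant replacement in the Joyal model structure, and we use the same letter for
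both. Pushouts of simplicial sets along monomorphisms present pushouts in $\Cat$.
\item We write $h_nA$ for the homotopy $(n,1)$-category of $A$, obtained by
$(n-1)$-truncating the mapping spaces.
\item A \emph{$T$-module} is a functor $T\to\Spc$. For $f\colon T\to T'$,
restriction of modules is $f^*$ and its left adjoint is $f_!$. The external
product of modules is $(M\boxtimes M')(t,t')=M(t)\times M'(t')$.
\item The \emph{cylinder} of $f\colon T\to T'$ is
$\Cyl(f)=(T\times[1])\amalg_{T\times\{1\}}T'$. It is the cocartesian fibration
over $[1]$ classified by $f$. It therefore contains $T$ and $T'$ as full
subcategories, with $\Map(t,t')\simeq T'(ft,t')$ and $\Map(t',t)=\emptyset$. A
functor out of $\Cyl(f)$ consists of functors $M$ on $T$ and $M'$ on $T'$ and a
natural transformation $M\to M'f$.
\end{itemize}
\end{notation}

\subsection{Finite \texorpdfstring{$\infty$}{infinity}-categories and finite modules}

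An $\infty$-category is \emph{finite} if it is presented by a simplicial set
with finitely many nondegenerate simplices. We recall that the finite
$\infty$-categories form the closure of $[0]$ and $[1]$ under finite colimits,
and that they are compact objects of $\Cat$. They are closed under finite
products, opposites, cylinders and localization at finitely many morphisms.

\begin{definition}
A $T$-module is \emph{finite} if it lies in the closure of the modules $T(t,-)$
under finite colimits.
\end{definition}

The values of a finite module can be infinite. For example, if $T$ is freely
generated by one endomorphism, then $\NN$ with the successor map is a finite
$T$-module.

\begin{lemma}\label{lem:modules}
\leavevmode
\begin{enumerate}
\item The operations $f_!$ and $\boxtimes$ preserve finite modules.
\item Let $T=T_1\amalg_{T_0}T_2$. A $T$-module is finite if its restrictions to
$T_0$, $T_1$ and $T_2$ are finite.
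\item If $T$ is finite, then the terminal $T$-module $1$ is finite.
\item Let $f\colon T\to T'$. A $\Cyl(f)$-module is finite if its restrictions to
$T$ and $T'$ are finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Both operations preserve corepresentable modules, and they preserve
colimits in each variable.

(2): Let $f_i\colon T_i\to T$ be the structure maps. Since $\Fun(T,\Spc)$ is the
pullback of the $\Fun(T_i,\Spc)$, every $T$-module $M$ is the pushout of the
three modules $f_{i!}f_i^*M$. Now apply (1).

(3): The module $1$ is corepresentable on $[0]$ and on $[1]$. Apply (2)
inductively.

(4): A $\Cyl(f)$-module is a pair $(M,M')$ with a map $f_!M\to M'$. It is the
pushout of
\[
(M,f_!M)\longleftarrow(\emptyset,f_!M)\longrightarrow(\emptyset,M').
\]
The first term is the left Kan extension of $M$ from $T$. The other two are the
left Kan extensions of $f_!M$ and $M'$ from $T'$.
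\end{proof}

For a $T^\op$-module $M$, let $T^M$ be the $\infty$-category obtained from $T$
by adding an object $\omega$ with
\[
\Map(t,\omega)=M(t),\qquad \Map(\omega,\omega)=*,\qquad
\Map(\omega,t)=\emptyset .
\]
In other words, $T^M$ is the correspondence from $T$ to $[0]$ classified by $M$.

\begin{lemma}\label{lem:sink}
If $T$ and $M$ are finite, then $T^M$ is finite.
\end{lemma}
\begin{proof}
A functor $T^M\to E$ consists of a functor $g\colon T\to E$, an object $e$ and a
map $M\to E(g(-),e)$. Hence $M\mapsto T^M$ preserves colimits as a functor to
$\infty$-categories under $T\amalg[0]$. If $M$ is representable, then $T^M$ is
obtained from $T\amalg[0]$ by adjoining one arrow.
\end{proof}

\subsection{Computability}\label{sec:computability}

\begin{definition}
Let $\Comp$ be the ordinary category whose objects are the decidable subsets of
$\NN$ and whose morphisms are the total computable functions.
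\end{definition}

The category $\Comp$ has finite products and finite coproducts. The forgetful
functor $\Comp\to\Spc$ preserves them and is conservative. Every object of
$\Comp$ is isomorphic to $\NN$ or is finite.

\begin{definition}
A simplicial set is \emph{computable} if its simplices form a decidable subset
of $\NN$, on which the dimension and the action of the simplicial operators are
computable. An $\infty$-category is \emph{recursively presented} if a computable
simplicial set presents it. It is \emph{finite-dimensional} if a simplicial set
of finite dimension presents it. An $(n,1)$-category is \emph{finitely
presented} if it is equivalent to $h_nB$ for a finite $\infty$-category $B$.
\end{definition}

The small object argument for inner horns is effective, so every recursively
presented $\infty$-category is presented by a computable quasicategory. If we
also fill all $\partial\Delta^m$ with $m\ge n+2$, we see that $h_n$ preserves
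recursive presentability. In particular, an ordinary category or a group is
recursively presented in our sense exactly when it has a presentation with
recursively enumerable sets of objects, generators and relations. We do not
require finite generation.

\section{A category assembled from finite machines}\label{sec:machines}

In this section we define the $\infty$-category $\G$ and derive its formal
properties.

\begin{definition}[Machines]
A \emph{machine} is a pair $(T,M)$ of a finite $\infty$-category $T$ and a
functor $M\colon T\to\Comp$ whose underlying $T$-module is finite. The machines
span a full subcategory $\Mach$ of the slice $(\Cat)_{/\Comp}$. An
\emph{ind-machine} is a filtered colimit of machines in this slice.
\end{definition}

By Lemma~\ref{lem:modules}(2), the essentially small subcategory $\Mach$ is
closed under finite colimits. In particular it is filtered.

\begin{definition}[$\G$]
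Let $v\colon\G\to\Comp$ be the colimit of the inclusion
$\Mach\to(\Cat)_{/\Comp}$. A \emph{lift} of $M\colon X\to\Comp$ is a functor
$X\to\G$ over $\Comp$.
\end{definition}

Thus $(\G,v)$ is itself an ind-machine. Every functor from a finite
$\infty$-category to $\G$ factors through a machine, by compactness.

\begin{proposition}\label{prop:lifting}
Let $(X,M)$ be an ind-machine.
\begin{enumerate}
\item The space of lifts of $M$ is contractible.
\item Let $\widetilde M$ be a lift of $M$, and let $F\colon X\to\G$ be any
functor. Then $v$ induces an equivalence $\Nat(\widetilde M,F)\to\Nat(M,vF)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1): A machine $T$ is compact in the slice, so its space of lifts is
$\colim_{T'\in\Mach}\Map_{\Mach}(T,T')$. This is the colimit of a
corepresentable functor, and hence it is contractible. The property of having a
contractible space of lifts is preserved by all colimits.

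(2): Fix $\theta\colon M\to vF$. The triple $(M,v,\theta)$ defines a functor
$\Cyl(F)\to\Comp$. Write $X$ as a filtered colimit of machines $T_i$, so that
$\Cyl(F)$ is the colimit of the $\Cyl(F|_{T_i})$. Each $F|_{T_i}$ factors, as a
plain functor, through some machine $T'$. Then $\Cyl(F|_{T_i})$ is the filtered
colimit of the cylinders $\Cyl(T_i\to T'')$, where $T''$ ranges over the
machines under $T'$. These cylinders are machines by
Lemma~\ref{lem:modules}(4). Hence $\Cyl(F)$ has a contractible space of lifts,
as do $X$ and $\G$.

Consider the restriction map from lifts of $\Cyl(F)$ to pairs of lifts of $X$
and of $\G$. Its fibre over $(\widetilde M,\id)$ is contractible. This fibre is
also the fibre of $\Nat(\widetilde M,F)\to\Nat(M,vF)$ over $\theta$.
\end{proof}

\begin{lemma}\label{lem:conservative}
The functor $v$ is conservative.
\end{lemma}
\begin{proof}
A morphism of $\G$ comes from a morphism $u$ of a machine $(T,M)$. Suppose that
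$M(u)$ is invertible. Then $M=\gamma^*M'$ for the localization
$\gamma\colon T\to T[u^{-1}]$ and a functor $M'$ to $\Comp$. Since $\gamma^*$ is
fully faithful on modules, $M'\simeq\gamma_!M$ is finite. So $(T[u^{-1}],M')$ is
a machine under $(T,M)$, and $u$ becomes invertible in $\G$.
\end{proof}

\begin{proposition}\label{prop:distributive}
The $\infty$-category $\G$ has finite products and finite coproducts, and $v$
preserves them. Products distribute over finite coproducts. For the terminal
object $1$ and any object $Z$, the functor $v$ induces $\Map(1,Z)\simeq vZ$.
\end{proposition}
\begin{proof}
Let $0$ and $1$ be the objects given by the machines $([0],\emptyset)$ and
$([0],*)$. By Proposition~\ref{prop:lifting}(2), the object $0$ is initial and
$\Map(1,Z)\simeq vZ$. The same proposition gives a natural transformation from
$\id_\G$ to the constant functor at $1$. Its component at $1$ is the identity,
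because $\Map(1,1)\simeq *$. Hence $1$ is terminal.

If $(T,M)$ and $(T',M')$ are machines, then Lemma~\ref{lem:modules} shows that
$T\times T'$ is a machine for each of the functors
\[
M\boxtimes M',\qquad M\boxtimes1,\qquad 1\boxtimes M',\qquad
(M\boxtimes1)\amalg(1\boxtimes M').
\]
Products in $\Cat$ preserve colimits in each variable. Therefore $\G\times\G$ is
an ind-machine for each of the functors sending $(a,b)$ to $va\times vb$, $va$,
$vb$ and $va\amalg vb$. Their lifts will be denoted by $\Pi$, $\pr_1$, $\pr_2$
and $\Sigma$; the middle two are the projections. Likewise $(\G,v\amalg v)$ is
an ind-machine. Its lift is $\Sigma\delta$, where
$\delta\colon\G\to\G\times\G$ is the diagonal.

By Proposition~\ref{prop:lifting}(2), the diagonals, projections, inclusions and
codiagonals of $\Comp$ lift to natural transformations
\[
\id\to\Pi\delta,\qquad \Pi\to\pr_i,\qquad
\pr_i\to\Sigma,\qquad \Sigma\delta\to\id .
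\]
These are the candidate units and counits for adjunctions
$\Sigma\dashv\delta\dashv\Pi$. Each triangle identity asserts that certain
endomorphisms of $\id_\G$, $\Pi$ or $\Sigma$ are homotopic to the identity. This
is true after applying $v$, and so it is true by
Proposition~\ref{prop:lifting}(2). Thus $\Pi$ and $\Sigma$ are the product and
the coproduct, and $v$ preserves them. The distributivity maps become invertible
under $v$, so they are invertible by Lemma~\ref{lem:conservative}.
\end{proof}

\section{The mapping spaces of \texorpdfstring{$\G$}{G}}\label{sec:mapping}

Our goal in this section is to show that $v$ has a section. We write $+$ for
coproducts in $\G$. The free category on one endomorphism, acting on $\NN$ by
the successor, is a machine. It gives an object $N\in\G$ with $vN=\NN$ and a map
$s\colon N\to N$. Together with $0\colon1\to N$, this yields a map $1+N\to N$,
which is an equivalence by Lemma~\ref{lem:conservative}.

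\begin{definition}
The \emph{standard objects} of $\G$ are $N$ and the finite coproducts of copies
of $1$.
\end{definition}

\subsection{Computable functions lift}

The description of computable functions by iteration in a distributive category
is classical; see \cite{SVW}. What we have to check is that a terminating
iteration can be added to a machine without destroying finiteness.

\begin{lemma}[Iteration]\label{lem:iteration}
Let $f\colon Z\to Y+Z$ be a morphism of $\G$. Suppose that, starting from any
element of $vZ$, repeated application of $vf$ reaches $vY$. Then the resulting
function $vZ\to vY$ is the image under $v$ of a morphism $Z\to Y$.
\end{lemma}
\begin{proof}
Put $U=Y+Z$, with inclusions $j\colon Y\to U$ and $i\colon Z\to U$. The three
arrows $i$, $j$, $f$ come from a machine $(T,M)$, where we give them the same
names. Let $T'$ be obtained from $T$ by freely adjoining an arrow
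$r\colon U\to Y$ and two homotopies
\[
rj\simeq\id_Y,\qquad ri\simeq rf .
\]
Then $T'$ is finite. Extend $M$ to $M'\colon T'\to\Comp$ by letting $M'(r)$ send
an element of $M(U)$ to the outcome of the iteration. It suffices to prove that
$M'$ is a finite module, since $ri$ is then the required morphism. We show that
$M'$ is the left Kan extension of $M$.

Let $X$ be a $T'$-module and $\alpha\colon M\to X|_T$ a map. We must show that
the space of extensions of $\alpha$ to a map $M'\to X$ is contractible. For
$w\in M(U)$, let $H_w$ be the space of paths in $X(Y)$ from $X(r)(\alpha w)$ to
$\alpha(M'(r)w)$. By the presentation of $T'$, an extension consists of the
following data:
\begin{enumerate}
\item for the arrow $r$, a point $h_w\in H_w$ for each $w\in M(U)$;
\item for the first homotopy and each $y\in M(Y)$, a path from $h_{jy}$ to a
point of $H_{jy}$ determined by $X$ and $\alpha$;
\item for the second homotopy and each $z\in M(Z)$, a path from $h_{iz}$ to the
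image of $h_{fz}$ under an equivalence $H_{fz}\simeq H_{iz}$ determined by $X$
and $\alpha$.
\end{enumerate}
Each $w$ has exactly one of the forms $jy$ and $iz$, so each $h_w$ comes with
exactly one path from (2) or (3). Let $E_k$ be the space of such data for those
$w$ from which $M(Y)$ is reached in at most $k$ steps. If $iz$ needs $k$ steps,
then $fz$ needs $k-1$. Hence $E_0$ and all fibres of $E_k\to E_{k-1}$ are
products of spaces of paths with one end fixed. So every $E_k$ is contractible.
Since every iteration terminates, the space of extensions is $\lim_kE_k$, which
is contractible as well.
\end{proof}

\begin{lemma}\label{lem:full}
Every total computable function $\NN^k\to\NN^l$ is the image under $v$ of a
morphism $N^k\to N^l$. For standard objects $Z$ and $Y$, every morphism
$vZ\to vY$ of $\Comp$ is the image of a morphism $Z\to Y$.
\end{lemma}
\begin{proof}
The functions that lift include zero, the successor and the projections, and
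they are closed under composition and pairing. Let $g\colon N^k\to N^k$. Using
$N\times N^k\simeq N^k+N\times N^k$, we form the step which exits with $x$ on
the input $(0,x)$ and sends $(n+1,x)$ to $(n,gx)$. By
Lemma~\ref{lem:iteration}, the function $(n,x)\mapsto g^n(x)$ lifts. It follows
that all primitive recursive functions lift.

Let $h\colon\NN^k\to\NN$ be total and computable, and fix a program for it. Put
$H(x,m)=h(x)+1$ if the program halts on $x$ within $m$ steps, and $H(x,m)=0$
otherwise. The function $H$ is primitive recursive. Using $N\simeq1+N$ and
distributivity, we form the step which sends $(x,m)$ to $(x,m+1)$ if $H(x,m)=0$,
and otherwise exits with $H(x,m)-1$. It terminates from every $(x,m)$, with the
outcome $h(x)$. So $h$ lifts by Lemma~\ref{lem:iteration}.

For the last assertion, the case of a finite $Z$ follows from
$\Map(1,Y)\simeq vY$. Suppose that $Z=N$ and that $Y$ is finite and nonempty.
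Then $N\simeq Y+N$, so $Y$ is a retract of $N$, and the first assertion applies.
\end{proof}

\subsection{Lifts are unique}

The next lemma disposes of the difficulty described in the introduction. The
use of an idempotent to represent a decidable condition is familiar from the
theory of distributive categories \cite{Cockett}.

\begin{lemma}\label{lem:faithful}
Let $Y$ be standard and let $f,g\colon Z\to Y$ be morphisms of $\G$ with
$vf=vg$. Then $f$ and $g$ are homotopic.
\end{lemma}
\begin{proof}
Write $2=1+1$, with points $\true$ and $\false$. We first show that a map
$\chi\colon Z\to2$ is homotopic to the constant map $\true$ as soon as $v\chi$
is constantly $\true$. Since $2\times2$ is a coproduct of four copies of $1$,
maps out of it are determined by their values. So there is a conjunction
$\wedge\colon2\times2\to2$, and it satisfies
$(b\wedge c)\wedge c\simeq b\wedge c$ and $\true\wedge c\simeq c$. Consider
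\[
e\colon Z\times2\to Z\times2,\qquad e(z,b)=(z,\,b\wedge\chi(z)).
\]
We have $ee\simeq e$. Moreover $ve=\id$, so $e$ is an equivalence by
Lemma~\ref{lem:conservative}. Hence $e\simeq\id$. Restricting to $b=\true$ and
projecting to $2$, we get $\chi\simeq\true$.

Next, there is a map $Y'\to Y\times Y$ which, together with the diagonal
$\Delta_Y$, gives an equivalence $Y+Y'\simeq Y\times Y$. For finite $Y$ this is
distributivity. For $Y=N$, lift a computable bijection from $\NN$ to the
complement of the diagonal by Lemma~\ref{lem:full}, and apply
Lemma~\ref{lem:conservative}. Let $\epsilon\colon Y\times Y\to2$ be $\true$ on
$Y$ and $\false$ on $Y'$. Define
\[
k\colon(Y\times Y)\times2\to Y\times Y,\qquad
k(w,\true)=\Delta_Y\pr_1w,\quad k(w,\false)=w .
\]
Checking on the two summands $Y$ and $Y'$, we find
$k\circ(\id,\epsilon)\simeq\id$. The first paragraph applies to
$\chi=\epsilon\circ(f,g)$. Therefore
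\[
(f,g)\simeq k\circ((f,g),\chi)\simeq k\circ((f,g),\true)\simeq(f,f),
\]
and the second projection gives $g\simeq f$.
\end{proof}

Higher homotopies are unique as well. The statement resembles Hedberg's theorem
\cite{Hedberg}, and the argument with a majority operation goes back to Taylor
\cite{Taylor}.

\begin{lemma}\label{lem:discrete}
If $Y$ is standard, then $\Map(Z,Y)$ is discrete for every $Z\in\G$.
\end{lemma}
\begin{proof}
Consider the computable function on $(vY)^3$ which sends $(a,b,c)$ to $a$ if
$a=b$, and to $c$ otherwise. It lifts to a map $Y^3\to Y$, by
Lemma~\ref{lem:full} or by distributivity. Put $H=\Map(Z,Y)$. By
Lemma~\ref{lem:faithful}, the induced map $m\colon H^3\to H$ satisfies
\[
m(x,x,y)\simeq m(x,y,x)\simeq m(y,x,x)\simeq x
\]
as maps $H^2\to H$. Fix $x_0\in H$ and $k\ge1$. The restrictions of $m$ to the
three axes through $(x_0,x_0,x_0)$ are null-homotopic. The axes generate
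$\pi_k(H^3)$, so $m$ is trivial on this group. On the other hand, the
restriction of $m$ to the diagonal is homotopic to the identity. Hence
$\pi_k(H,x_0)$ is trivial.
\end{proof}

We can now state the only result on machines that the later sections use.

\begin{theorem}\label{thm:machine}
Let $J$ be a finite $\infty$-category and $F\colon J\to\Comp$ any functor. Then
there are a machine $(T,M)$ and a functor $\varphi\colon J\to T$ with
$M\varphi\cong F$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:full}, \ref{lem:faithful} and~\ref{lem:discrete}, the
restriction of $v$ to the standard objects is fully faithful. It is essentially
surjective, so it is an equivalence onto $\Comp$. Hence $F$ has a lift
$J\to\G$. This lift factors through a machine, because $J$ is compact.
\end{proof}

\section{The proof of embedding for direct categories}\label{sec:direct}

We now apply Theorem~\ref{thm:machine} to direct categories with finitely many
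objects. Their hom-sets may be infinite.

\begin{definition}
A \emph{computable direct category} is an ordinary category $P$ with finitely
many objects $p_1,\dots,p_m$ such that
\begin{itemize}
\item every non-identity morphism $p_i\to p_j$ has $i<j$, and
\item the hom-sets are objects of $\Comp$, and composition is computable.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:direct}
Every computable direct category $P$ embeds fully faithfully into a finite
$\infty$-category.
\end{proposition}
\begin{proof}
Let $\mathcal M$ be the following ordinary category. Its objects are the
set-valued functors $X$ on $P$ whose values are objects of $\Comp$ and whose
action maps $X(p)\times P(p,q)\to X(q)$ are computable. Its morphisms are the
natural transformations with computable components. The Yoneda embedding
$p\mapsto P(p,-)$ is a fully faithful functor $P^\op\to\mathcal M$.

By induction on $k$, we construct a finite $\infty$-category $B_k$, objects
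$b_1,\dots,b_k$ of $B_k$, and a functor $Q\colon B_k^\op\to\mathcal M$. We
require that $Q(b_i)=P(p_i,-)$ and that $Q$ be fully faithful on the objects
$b_1,\dots,b_k$. For $k=m$, these objects then span a copy of $P$. We start with
$B_0=\emptyset$.

Suppose that $B_k$ has been constructed, and put $z=p_{k+1}$. Apply
Theorem~\ref{thm:machine} to the functor $b\mapsto Q(b)(z)$ on $B_k^\op$. We get
a finite $\infty$-category $T$, a functor $\varphi\colon B_k\to T$, and a
functor $M\colon T^\op\to\Comp$ which is finite as a module and satisfies
\[
M(\varphi b)\cong Q(b)(z)\quad\text{naturally in }b .
\]
The $\infty$-category $T^M$ is finite by Lemma~\ref{lem:sink}. Set
\[
B_{k+1}=\Cyl\bigl(B_k\xrightarrow{\varphi}T\subseteq T^M\bigr),\qquad
b_{k+1}=\omega .
\]
This is a finite $\infty$-category that contains $B_k$ as a full subcategory.

It remains to extend $Q$. The presheaf represented by $\omega$ extends $M$ to a
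functor $(T^M)^\op\to\Comp$ with $M(\omega)=*$, because maps out of a point are
computable. For $t\in T^M$, put $Q(t)=M(t)\times P(z,-)$. The action maps
\[
Q(\varphi b)\cong Q(b)(z)\times P(z,-)\longrightarrow Q(b)
\]
are morphisms of $\mathcal M$, natural in $b$. They define $Q$ on the cylinder.

We have $Q(b_{k+1})=P(z,-)$. For $i\le k$, we have
\[
B_{k+1}(b_i,b_{k+1})\simeq M(\varphi b_i)\cong P(p_i,z),
\]
and $Q$ sends an element $u$ of this set to precomposition with $u$. This is the
Yoneda bijection. Finally, $B_{k+1}(b_{k+1},b_i)$ is empty and
$B_{k+1}(b_{k+1},b_{k+1})$ is contractible, in agreement with $P(z,p_i)$ and
$P(z,z)$. This completes the induction.
\end{proof}

Such an embedding survives localization.

\begin{lemma}\label{lem:localize}
Let $i\colon P\to B$ be a fully faithful functor of $\infty$-categories, and let
$W$ be a set of morphisms of $P$. Then $P[W^{-1}]\to B[i(W)^{-1}]$ is fully
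faithful.
\end{lemma}
\begin{proof}
Identify modules on a localization with modules that invert the given morphisms.
We have $i^*i_!\simeq\id$, so $i_!$ carries $W$-inverting modules to
$i(W)$-inverting ones. Thus the adjunction $i_!\dashv i^*$ restricts to the
module categories of the two localizations, and the restricted left adjoint is
fully faithful. Now apply it to corepresentable modules.
\end{proof}

\section{Reduction to direct categories}\label{sec:reduction}

In this section we show that an $\infty$-category as in Theorem~\ref{thm:main}
is the localization of a computable direct category at finitely many morphisms.
We first choose a good presentation, then remove its loops, and finally make its
mapping spaces discrete.

\subsection{Choosing a presentation}

\begin{lemma}\label{lem:presentation}
Let $A$ be as in Theorem~\ref{thm:main}. Then $A$ is presented by a computable
simplicial set of finite dimension with finitely many vertices.
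\end{lemma}
\begin{proof}
Let $Q$ be a computable quasicategory presenting $A$, and suppose that $A$ also
has a presentation of dimension $d$. By compactness, the inclusion of a finite
subcomplex $Q'\subseteq Q$ factors in $\Cat$ through a finite simplicial set $L$
of dimension at most $d$. Such a factorization is witnessed by the following
finite data:
\begin{itemize}
\item the simplicial set $L$, and an extension $\widehat L$ of it by finitely
many inner horn fillings;
\item simplicial maps $Q'\to\widehat L\to Q$;
\item a map $Q'\times\Delta^1\to Q$ from the inclusion to this composite,
together with $2$-simplices exhibiting inverses of its components.
\end{itemize}
These data can be found by search. We thus obtain a computable increasing
sequence of finite subcomplexes $Q_i$, with data $(L_i,\widehat L_i,\dots)$ for
each. Here we choose $Q_{i+1}$ to contain the first $i$ simplices of $Q$ and the
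images of all the data for $Q_i$. In the sequence
\[
Q_1\to\widehat L_1\to Q_2\to\widehat L_2\to\cdots
\]
each composite $Q_i\to Q_{i+1}$ is homotopic in $\Cat$ to the inclusion. So the
colimit is $A$.

Let $L_i^+\subseteq\widehat L_i$ be the extension of $L_i$ by those fillings
which have dimension at most $d+1$. This makes sense, and $L_i^+$ contains the
$d$-skeleton of $\widehat L_i$, because the other fillings add only simplices of
dimension greater than $d$. Hence $A$ is the colimit in $\Cat$ of a computable
zigzag
\[
L_1^+\xleftarrow{\ \sim\ }L_1\longrightarrow L_2^+\xleftarrow{\ \sim\ }L_2
\longrightarrow\cdots .
\]
Let $I$ be the two-dimensional simplicial set consisting of an edge with a left
inverse and a right inverse. It has two vertices and presents $[0]$. Gluing the
cylinders $L_i\times I$ to the $L_i^+$, we obtain a computable presentation of
$A$ of dimension at most $d+2$.

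Choose a finite set $O$ of vertices of this presentation that meets every
equivalence class. For each vertex $w\notin O$, search for a path of edges from
a vertex of $O$ to $w$ that is invertible in the homotopy category. By filling
two-dimensional inner horns, add a new edge $e_w$ which is a composite of this
path. The edges $e_w$ form disjoint stars with centres in $O$. Collapsing each
star to its centre presents the localization at the edges $e_w$, which are
already invertible. The result is the required simplicial set.
\end{proof}

\subsection{Removing loops}

The following construction is a truncated form of Segal's unravelling
\cite{Segal}.

\begin{definition}
Fix $d\ge1$. For a simplicial set $K$, let $K'$ be the simplicial set freely
generated by the following semisimplicial set. Its $m$-simplices are the pairs
of a simplex $x\in K_m$, possibly degenerate, and a sequence of \emph{levels}
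$0\le l_0<\dots<l_m\le d$. Let $\lambda\colon K'\to K$ forget the levels. Let
$W_K$ be the set of those edges $(x,l_0<l_1)$ for which $x$ is degenerate.
\end{definition}

\begin{lemma}\label{lem:unravel}
If $\dim K\le d$, then $\lambda$ induces an equivalence
$K'[W_K^{-1}]\simeq K$.
\end{lemma}
\begin{proof}
The functor $K\mapsto K'$ preserves colimits and monomorphisms. For a colimit
$K$, the set $W_K$ is the union of the images of the corresponding sets. So both
sides send coproducts and pushouts along monomorphisms to colimits in $\Cat$. By
induction on the dimension, it suffices to treat $K=\Delta^n$ with $n\le d$.

In that case $K'$ is the nerve of the set $[n]\times[d]$, where
$(i,l)<(i',l')$ means $i\le i'$ and $l<l'$. The set $W_K$ consists of the
relations with $i=i'$. The map $\lambda(i,l)=i$ has the monotone section
$\sigma(i)=(i,i)$. Put $g(i,l)=(i,\max(i,l))$. This map is monotone. Indeed, the
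case $i=i'$ is clear, and if $i<i'$ and $l<l'$, then
$\max(i,l)<\max(i',l')$. The map $g$ preserves first coordinates, so it descends
to the localization. We have $\id\le g\ge\sigma\lambda$, and all components of
these transformations are identities or lie in $W_K$. Hence $\sigma$ is inverse
to $\lambda$ after localization.
\end{proof}

\subsection{Making the mapping spaces discrete}

We next use the flattening of a simplicial category, as in the work of Dwyer and
Kan \cite{DwyerKan}. Sato's theorem allows us to perform it over a finite direct
base.

\begin{proposition}\label{prop:flatten}
Let $K$ be a computable simplicial set of finite dimension with finitely many
vertices. Then $K\simeq P[W^{-1}]$ for a computable direct category $P$ and a
finite set $W$ of its morphisms.
\end{proposition}
\begin{proof}
Choose $d\ge\max(1,\dim K)$. Let $\Rig=\Rig[K']$ be the simplicial category
associated with $K'$ \cite[Section~1.1.5]{HTT}, and let $\Rig_k$ be its ordinary
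category of $k$-dimensional arrows. We recall its structure
\cite{DuggerSpivak,Riehl}. Write $[1]_L$ for the category with objects $0,1$
and with $L$ as the space of arrows from $0$ to $1$. Then $\Rig$ is built from
its set of objects by one pushout along
\begin{equation}\label{eq:cell}
[1]_{\partial(\Delta^1)^{m-1}}\longrightarrow[1]_{(\Delta^1)^{m-1}}
\end{equation}
for each nondegenerate $m$-simplex of $K'$ with $1\le m\le d$. The category
$\Rig_k$ is free. Its generators are the pairs of such an $m$-simplex and a flag
\[
\{0,m\}=I_0\subseteq I_1\subseteq\dots\subseteq I_k=[m].
\]
A simplicial operator reindexes the flag, passes to the face spanned by its last
set, and cuts the result at the vertices of its first set. Thus the hom-sets of
$\Rig_k$ can be coded as objects of $\Comp$, and composition and the simplicial
operators are computable. Every non-identity arrow of $\Rig_k$ raises the level.

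The $\infty$-category $K'$ is $\colim_{[k]\in\Simp^\op}\Rig_k$. Indeed, the
colimit of the nerves of the $\Rig_k$ in simplicial spaces is the Segal category
associated with $\Rig$; see \cite{Bergner}. We claim that
\begin{equation}\label{eq:truncate}
\colim_{[k]\in\Simp_{\le d}^\op}\Rig_k\longrightarrow
\colim_{[k]\in\Simp^\op}\Rig_k
\end{equation}
is an equivalence. In each degree $k$, a pushout along \eqref{eq:cell} adjoins
free arrows to a free category, so it is also a pushout in $\Cat$. It therefore
suffices to check the claim for a constant discrete category, and for $[1]_L$
with $\dim L\le d$. Both index categories are weakly contractible. This settles
the first case. In the second, it identifies the two sides with $[1]_X$, where
$X$ is the colimit in $\Spc$ of the sets $L_k$ over the respective index
category. These two spaces are contractible for $L=\Delta^n$ with $n\le d$.
Hence they agree for all $L$ of dimension at most $d$, by induction on cells.
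This proves the claim.

The category $\Simp_{\le d}^\op$ is a finite Reedy category. By
Theorem~\ref{thm:preceding}(1), there is a localization
$\ell\colon J\to\Simp_{\le d}^\op$ with $J$ finite and direct. Localizations are
cofinal, so $K'\simeq\colim_{j\in J}\Rig_{\ell j}$. Let $P$ be the Grothendieck
construction of this diagram. Its objects are the pairs $(j,a)$ of an object of
$J$ and a vertex of $K'$. A morphism $(j,a)\to(j',a')$ is a pair of a morphism
$u\colon j\to j'$ and an arrow $a\to a'$ of $\Rig_{\ell j'}$. Order the objects
first by a linear extension of $J$ and then by level. This shows that $P$ is a
computable direct category.

The colimit of the diagram is the localization of $P$ at its cocartesian
morphisms \cite[Corollary~3.3.4.3]{HTT}. These are the finitely many pairs
$(u,\id)$. The set $W_K$ is finite too, because $K$ has finitely many vertices.
Let $W$ consist of the cocartesian morphisms and of the arrows that represent
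$W_K$ in one fibre of $P$. Lemma~\ref{lem:unravel} now gives
$P[W^{-1}]\simeq K$.
\end{proof}

\section{Groups and finite categories}\label{sec:groups}

This section supplies the two further ingredients of Theorem~\ref{thm:exact}.
The first is an obstruction to embedding.

\begin{proposition}\label{prop:cd}
Let $A$ be an ordinary category that is a full subcategory of a finite
$\infty$-category $B$. Let $G\subseteq\End_A(x)$ be a subsemigroup that is a
group. Then $G$ has finite cohomological dimension.
\end{proposition}
\begin{proof}
Choose a localization $\gamma\colon D\to B$ with $D$ a finite poset. Since
$\gamma^*$ is fully faithful, $\gamma_!\gamma^*\simeq\id$. The coend formula for
$\gamma_!$ therefore gives
\begin{equation}\label{eq:coend}
B(a,b)\simeq\colim_{(s\le t)\in I}B(a,\gamma s)\times B(\gamma t,b),
\end{equation}
naturally in $a$ and $b$, where $I$ is the finite twisted arrow poset of $D$.
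The formula extends to objects $a,b$ of the idempotent completion of $B$. There
we replace $x$ by the retract defined by the neutral element of $G$. Then
$\End(x)$ is still discrete, and $G$ is a group of automorphisms of $x$.

Put $a=b=x$ in \eqref{eq:coend}. The group $G\times G$ acts on both sides. Let
$X_{s,t}$ be the preimage of the orbit $G\subseteq\End(x)$ in
$B(x,\gamma s)\times B(\gamma t,x)$, and let $Y_{s,t}$ be its homotopy orbit
space. Then $G\simeq\colim_IX_{s,t}$, and so $BG\simeq\colim_IY_{s,t}$.

The action of $G\times G$ on $\pi_0X_{s,t}$ is free. Indeed, for a point
$(u,w)$ of $X_{s,t}$, the composite
$x\xrightarrow{u}\gamma s\to\gamma t\xrightarrow{w}x$ is invertible. So
$ug\simeq u$ forces $g=1$, and so does $gw\simeq w$. It follows that the
composite $Y_{s,t}\to BG\to B(G\times G)$ is trivial on all fundamental groups.
The second map is injective on $\pi_1$. Hence $Y_{s,t}\to BG$ is null-homotopic
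on each component.

Let $r$ be the dimension of the nerve of $I$. The homotopy colimit maps to this
nerve, and the preimage of the open star of a vertex $(s,t)$ deformation
retracts onto $Y_{s,t}$. Vertices of the same height have disjoint open stars.
So $BG$ has a model covered by $r+1$ open sets, on each of which every
cohomology class of positive degree vanishes, with any local coefficients.
Consequently every cup product of $r+1$ such classes is zero.

Apply this to the Berstein--\v{S}varc class $\beta\in H^1(G;I_G)$, where $I_G$
is the augmentation ideal. Every class in $H^k(G;V)$, for any $G$-module $V$, is
the image of $\beta^k$ under a homomorphism $I_G^{\otimes k}\to V$
\cite{DranishnikovRudyak}. Thus $G$ has cohomological dimension at most $r$.
\end{proof}

The second ingredient imitates the way in which Auslander \cite{Auslander}
enlarges an Artin algebra to one of finite global dimension; see also
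\cite{DlabRingel}.

\begin{proposition}\label{prop:aperiodic}
An aperiodic category $C$ with finitely many morphisms embeds fully faithfully
into a finite Reedy category.
\end{proposition}
\begin{proof}
Let $R$ be a skeleton of the category of those presheaves of sets on $C$ that
are generated by one element. It has finitely many morphisms, and the Yoneda
embedding gives a fully faithful functor $C\to R$.

Let $\phi$ be an automorphism of an object $X$ of $R$, and let $\xi\in X(c)$ be
a generator. Then $\phi(\xi)=\xi f$ for some $f\in\End(c)$, and so
$\phi^k(\xi)=\xi f^k$ for all $k$. Aperiodicity gives $\phi^k=\phi^{k+1}$ for
some $k$. Hence $\phi=\id$, and all isomorphisms of $R$ are identities.

The image of a morphism of $R$ is again generated by one element. So every
morphism of $R$ is a surjection followed by an injection. This factorization is
unique up to isomorphism, and therefore unique. Define the degree of a presheaf
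to be its total number of elements. Non-identity surjections lower the degree
and non-identity injections raise it. Thus $R$ is a Reedy category.
\end{proof}

\section{Conclusion: proofs of the main theorems}\label{sec:conclusion}

It only remains to put the preceding sections together.

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]
A recursively presented, finite-dimensional $\infty$-category $A$ with finitely
many objects up to equivalence embeds fully faithfully into a localization of a
finite poset.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:presentation} and Proposition~\ref{prop:flatten}, we have
$A\simeq P[W^{-1}]$ for a computable direct category $P$ and a finite set $W$.
By Proposition~\ref{prop:direct}, the category $P$ is a full subcategory of a
finite $\infty$-category $B$. By Lemma~\ref{lem:localize}, the functor
$A\to B[W^{-1}]$ is fully faithful. Its target is finite, because $W$ is finite.
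So the target is a localization of a finite poset, by
Theorem~\ref{thm:preceding}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
A finite $\infty$-category is presented by a computable quasicategory with
finitely many vertices, and the full subcomplex on any set of these vertices is
again computable. So every full subcategory of a finite $\infty$-category is
recursively presented and has finitely many objects up to equivalence.

(1): Necessity follows from this remark and Section~\ref{sec:computability}.
Conversely, let a computable simplicial set $K$ present the $(n,1)$-category
$A$. Then $A\simeq h_n(\operatorname{sk}_{n+1}K)$. The skeleton has the same
homotopy category as $A$, so it satisfies the hypotheses of
Theorem~\ref{thm:main}. Apply that theorem and then the functor $h_n$, which
preserves fully faithful functors.

(2): Necessity follows from the remark and Proposition~\ref{prop:cd}.
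Conversely, a group of finite cohomological dimension has a finite-dimensional
classifying space \cite{EilenbergGanea}. Choose a simplicial model of it of
finite dimension, and invert every edge by attaching a left inverse and a right
inverse. This presents the group as a finite-dimensional $\infty$-category, and
Theorem~\ref{thm:main} applies.

(3): If the category is not aperiodic, then the powers of some endomorphism
contain a nontrivial finite cyclic group. Such a group has infinite
cohomological dimension, so Proposition~\ref{prop:cd} rules out an embedding. If
the category is aperiodic, combine Proposition~\ref{prop:aperiodic} with
Theorem~\ref{thm:preceding}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diagrams}]
Choose a fully faithful functor $i\colon A\to D[W^{-1}]$ with $D$ a finite
poset, and let $D_0$ be the set of objects of $D$ that lie in its essential
image. The right Kan extension $i_*\colon\Fun(A,E)\to\Fun(D[W^{-1}],E)$ is a
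fully faithful right adjoint. Its essential image therefore consists of the
objects that are local for the maps inverted by $i^*$. These maps are exactly
the equivalences on $D_0$.
\end{proof}

\end{document}
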